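# Spin-Glass Order with Temperature Chaos on the Square Lattice, from Infinitesimal to Almost Complete Frustration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-glass order and temperature chaos are proved to coexist in $d=2$, in undiluted nearest-neighbor $\pm J$ Ising models on the square lattice with correlated quenched randomness. This holds for every fraction $0<\phi<1$ of frustrated squares, and thus for underfrustration, stochastic frustration, and overfrustration. At all low temperatures the overlap of two replicas is nonzero, while the overlap between any two different temperatures vanishes. In all windows of any prescribed size, the frustrated squares can be made exactly independent, so that for $\phi=1/2$ the bonds are locally those of the Edwards-Anderson model. The chaos is produced by nested closed lines of competing bonds, across which energy and entropy favor opposite alignments. With randomness of strictly finite range, spin-glass order is proved for every $\phi<1$ on all hypercubic lattices with $d\ge2$.

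## I. Introduction

Long-range order without magnetization [1] and the chaotic dependence of the ordered pattern on temperature [2–4] are two signatures of a spin-glass phase, and both are traced to frustration [5]. With independent random bonds, numerical work finds no such phase at nonzero temperature in $d=2$ [6]. Ilker and Berker [7] observed that correlated randomness allows frustration to be tuned at fixed antiferromagnetic bond concentration $p$. By numerical renormalization-group calculations on hierarchical lattices, they found a chaotic spin-glass phase in $d=2$ once 51% of the frustration is removed, and the loss of the phase in $d=3$ once 33% is added. They left the hypercubic lattices as an open problem.

Spin-glass order has been proved on hierarchical lattices of dimension above two [8,9]. On the square lattice, order at low frustration follows from gauge-transforming a pure [10] or weakly disordered [11] ferromagnet. This Mattis-like order, which also appears in recent correlated models [12,13], is not chaotic. Other ensembles with correlated frustration have been studied by approximation and simulation [14,15]. Temperature chaos has been proved in mean-field models [16,17]. Results for short-range models include chaos under changes of the bonds [18,19] and nonconvergence of Gibbs states as the temperature goes to zero [20]. We know of no earlier proof that order and temperature chaos coexist in a short-range Ising model on a Euclidean lattice.

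In this study, we prove this coexistence on the square lattice, for every fraction $0<\phi<1$ of frustrated squares. This range cannot be enlarged. At $\phi=0$ the system is a Mattis model. At $\phi=1$ it is gauge-equivalent to Villain's model, which does not order at nonzero temperature [21]. We also prove spin-glass order with finite-range correlations for all $\phi<1$ and $d\ge2$. On hypercubic lattices, therefore, no level of frustration short of the complete one excludes a spin-glass phase.

Several ideas in the construction have precedents. Writing a frustrated system in the gauge of one of its ground states is a form of planting [22]. Temperature-dependent effective bonds are familiar from decorated lattices [23,24]. The competition of energy and entropy at every scale is the heuristic mechanism of chaos in Refs. [3,4]. That limited independence does not determine a phase is known for percolation [25]. The main new step is a Peierls estimate that remains valid when lines of arbitrarily small tension, along which a domain wall can run, occur at all length scales.

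## II. Overfrustrated and underfrustrated spin glasses on the square lattice

### A. Frustration, local statistics, order, and chaos

The Hamiltonian is

$$-\beta\mathcal H=J\sum_{\langle ij\rangle}\sigma_{ij}s_is_j ,\tag{1}$$

with spins $s_i=\pm1$, quenched signs $\sigma_{ij}=\pm1$, and temperature $1/J$. We write $\langle\cdot\rangle$ for thermal averages, $[\cdot]$ for quenched averages, and $t=e^{-2J}$. An elementary square, or plaquette, is frustrated if the product of its four signs is $-1$.

A bond distribution is **gauge invariant** if it is unchanged by every transformation $\sigma_{ij}\to\xi_i\xi_j\sigma_{ij}$ with $\xi_i=\pm1$. It then has $p=1/2$, and in any rectangle it is determined by the distribution of the frustrated plaquettes. Let $Q_\phi$ be the gauge-invariant distribution in which plaquettes are frustrated independently with probability $\phi$. Thus $Q_{1/2}$ is the usual $\pm J$ spin glass.

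**Theorem 1.** *Let $0<\phi<1$ and $R\ge1$. There is a translation-invariant, mixing, gauge-invariant distribution of signs on the square lattice, with constants $J_0<\infty$ and $q>0$, such that the following hold.*

*(a) In every window of $R\times R$ plaquettes, the bonds are distributed exactly according to $Q_\phi$.*

*(b) Almost surely, the Gibbs measures with free boundaries converge for all $J\ge J_0$, along a temperature-independent sequence of squares supplied by the construction. The limit is a translation-covariant Gibbs state. Its correlations $C_J(i,j)=\langle s_is_j\rangle$ satisfy $[C_J(i,j)]=0$ for $i\ne j$, and*

$$\liminf_{|i-j|\to\infty}\,[C_J(i,j)^2]\ge q .$$

*(c) For any two different $J,J'\ge J_0$,*

$$\lim_{|i-j|\to\infty}[C_J(i,j)\,C_{J'}(i,j)]=0 .$$

The mean-square overlap of two replicas in an $N\times N$ box is $N^{-4}\sum_{i,j}[C_JC_{J'}]$. As $N\to\infty$, it is asymptotically at least $q$ for $J=J'$, and it tends to zero for $J\ne J'$.

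**Theorem 2.** *Let $d\ge2$ and $0\le\phi<1$. On the hypercubic lattice there is a translation-invariant, gauge-invariant distribution of signs, with a finite range of dependence and frustrated fraction $\phi$, that has the following property. For all sufficiently large $J$, almost every realization has a Gibbs state with zero magnetization per site and with $\langle s_i\rangle^2\ge1/4$ on a set of sites of positive density. For $d=2$ and $\phi>0$, property (a) can also be imposed, for any $R$.*

Below, $C$ and $O(\cdot)$ denote absolute constants, and $C_a$ denotes constants that depend only on the cell size $a$.

### B. Frustrated cells and closed faults

We use the dual lattice, whose vertices are plaquettes and whose edges are bonds. Distances are in the maximum norm. A bond is **broken** if $s_i\ne s_j$. For a set $E$ of edges, $\sigma(E)$ is the sum of its signs. Two kinds of objects are inserted into a ferromagnet.

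A **cell** is a block of $a\times a$ plaquettes. It has $(a-1)^2$ interior sites, and its central $(a-2)^2$ plaquettes form its **core**. Given any pattern of frustration in the core, we realize it by bonds among the interior sites. By a fixed rule, we choose a gauge in which the all-up configuration is a ground state of these sites alone. The bonds from interior sites to the rim of the cell are ferromagnetic. Thus, in every spin configuration,

$$\sigma(\text{broken bonds inside a cell})\ge0 .\tag{2}$$

A **fault** is a square circuit $\ell$ of dual edges, with side $L=r^2$, where $r$ is a multiple of 8. Each side consists of $r$ identical **periods** of $r$ edges. Read counterclockwise, a period consists of $M$ copies of the word $u'$ followed by $r/8-M$ copies of $u$, where $0\le M\le r/8$ and

$$u=({+}{+}{+}{-}{-}{+}{-}{-}),\qquad u'=({+}{+}{+}{-}{+}{+}{-}{-}).\tag{3}$$

Any four consecutive edges contain both signs, and the two edges at a corner have opposite signs. The fault contains $m=4rM$ words $u'$, so that $\sigma(\ell)=2m$. Its **collar** is the region within distance $3r$ of $\ell$.

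All cells and collars will be mutually disjoint. Edges that are neither on a fault nor inside a cell are called **plain**, and have $\sigma=+1$.

### C. The quenched distribution

Let $r_k=2^kr_0$ and $L_k=r_k^2$ for $k\ge1$, where $r_0\ge a$ is a large multiple of 8. Independently for each $k$, each dual vertex is the lower left corner of a candidate fault of level $k$ with probability $\rho/L_k^2$. A candidate is kept if its collar meets the collar of no other candidate of equal or higher level. Each kept fault receives an independent, uniformly distributed $M$.

A level-$j$ collar meets a given collar of level $k\le j$ in at most $CL_j(L_k+r_j)$ positions. A given candidate is therefore discarded with probability at most $C\rho\sum_{j\ge k}(L_k/L_j+1/r_j)$. We fix $\rho$ so that this is at most $1/2$. At most one kept fault of each level surrounds a given site, and one does so with probability at least $\rho/2$. Similarly,

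$$\text{Prob}(\text{a collar of level}\ge k\text{ comes within distance }a\text{ of a given site})\le C/r_k .\tag{4}$$

Almost surely, only finitely many collars meet any bounded set. The event that infinitely many faults surround the origin is thus translation invariant. It has probability at least $\rho/2$, and hence probability one by ergodicity. The interiors of these nested faults are the squares of Theorem 1(b).

Next, let $D$ be a large multiple of $a$. Each dual vertex is independently, with probability $D^{-3/2}$, the corner of a $D\times D$ patch. The patch is tiled by cells and has an independent uniform priority. A cell is kept if it meets no patch of higher priority and no collar of a kept fault.

A given plaquette lies in a kept cell unless it is covered by no patch, or a patch boundary or a collar comes within distance $a$. These events have probabilities at most $e^{-\sqrt D}$, $CaD^{-1/2}$, and $C/r_0$. The kept cells thus cover a fraction of the lattice arbitrarily close to one.

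The cores are filled independently, as described next. Finally, a gauge transformation is applied with independent symmetric $\xi_i=\pm1$. The result is a translation-covariant function of independent variables, and is therefore translation invariant and mixing. The last step gives $[C_J(i,j)]=0$ for $i\neq j$ and does not affect the products $C_JC_{J'}$. In Secs. III–V we work in the gauge preceding this step.

### D. Exact matching of the local statistics

Let $f_P=1$ if the plaquette $P$ is frustrated and $f_P=0$ otherwise. For a nonempty set $A$ of plaquettes that fits in an $R\times R$ window, let

$$\chi_A=\prod_{P\in A}\frac{f_P-\phi}{\sqrt{\phi(1-\phi)}} .$$

Together with the constant, these functions form an orthonormal basis under $Q_\phi$. Property (a) therefore means that $[\chi_A]=0$ for each of the finitely many shapes $A$.

Take $b$ so large that a $b\times b$ block holds one marked copy of each shape, with all marked copies more than $R$ apart when the block is repeated periodically. Let $a-2$ be a multiple of $b$, and tile each core by these blocks. We fill the core according to $Q_\phi$ multiplied by $\prod(1+\theta_A\chi_A)$, the product running over all its marked copies. This is a probability distribution if all $|\theta_A|\le\theta_0=1/\max_A\|\chi_A\|_\infty$.

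By orthonormality, a translate of $A$ inside a core has $\chi_A$ with mean $\theta_A$ if it is a marked copy, and with mean zero otherwise. Hence

$$[\chi_A]=\lambda\theta_A+e_A(\theta),\qquad |e_A(\theta)|\le\delta/\theta_0 .$$

Here $\lambda$ is the density of blocks, $\delta$ is the probability that a given window is not inside a core, and $e_A$ is a polynomial in $\theta$.

Taking $a$ large, and then $D$ and $r_0$ large, gives $\lambda\ge1/(2b^2)$ and $\delta\le\lambda\theta_0^2$. The map $\theta\mapsto-e(\theta)/\lambda$ then sends the cube $|\theta_A|\le\theta_0$ into itself. By Brouwer's theorem it has a fixed point, at which all $[\chi_A]$ vanish. This proves Theorem 1(a).

## III. Energy, entropy, and the effective coupling across a fault

### A. Pieces and polymers

Fix the cells and faults, and consider the spins inside some fault $\ell_0$. Free boundaries are imposed by **switching off** $\ell_0$, that is, setting $\sigma=0$ on it, and fixing $s=+1$ outside. We allow other faults to be switched off as well. Spin configurations then correspond one-to-one to **even subgraphs** $B$ (all degrees even) of the closed dual square. The set $B$ consists of the broken bonds and has weight $t^{\sigma(B)}$.

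Two non-fault edges of $B$ are neighbors if they share a vertex and lie on the same side of every fault, or if each has an endpoint in the same cell. The resulting connected classes are the **pieces**. Let $|c|$ be the number of plain edges of a piece $c$. By Eq. (2),

$$\sigma(c)\ge|c| .\tag{5}$$

Consider a fault $\ell$ and the pieces that come within distance $r$ of it. Such a piece is **small** for $\ell$ if $|c|<r$, and **large** otherwise. A small piece stays within distance $2r$ of $\ell$. A large piece has at least $r$ plain edges in the collar.

The **span** of a small piece $c$ is the shortest arc of $\ell$ containing all its vertices on $\ell$, and is empty if there are none. Its **hull** is the union of $c$ and its span. There is a unique subset $F(c)$ of the span for which the **closure** $c\cup F(c)$ is even. The closure encloses only sites in the collar.

A **polymer** $\gamma$ is a set of small pieces that can occur together and whose hulls have a connected union. The small pieces of a configuration split uniquely into polymers with vertex-disjoint hulls. Let $n(\gamma)=\sum_c|c|$, and let $F(\gamma)$ be the symmetric difference of the $F(c)$. For $\tau=\pm1$, define

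$$z_\tau(\gamma)=t^{\,n(\gamma)+\tau\sigma(F(\gamma))}.\tag{6}$$

This is the weight of the polymer when the two sides of the fault have relative orientation $\tau$.

**Lemma 1.** *The exponent in Eq. (6) is even and at least $n(\gamma)/7$. If the fault is not switched off, then apart from $O(1)$ polymers near the corners, the exponent equals 2 exactly for the single pieces that bound a rectangle of height one resting on consecutive edges with $\tau\sigma=-1$.*

*Proof.* A switched-off fault gives the exponent $n(\gamma)$, and its parity is irrelevant below, so the parity statement is needed and proved only for the other faults. For these, an even subgraph of the square lattice has an even number of edges, which gives the parity.

Let the span of $c$ have $y$ edges, of which $y_-$ have $\tau\sigma=-1$. The exponent is at least $\sum_c(|c|-y_-)$, and $y_-\le y-\lfloor y/4\rfloor$.

If the span does not turn a corner, then $|c|\ge y+2$, because $c$ joins the ends of the span without using the fault. Thus $y_-\le3|c|/4$. If it turns a corner, then $|c|\ge y$ and $y_-\le y-\max(1,\lfloor y/4\rfloor)\le6|c|/7$. This proves the bound.

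An exponent 2 requires $n(\gamma)\le14$, so only $O(1)$ such polymers are near corners. Elsewhere each piece contributes at least 2, with equality only for the stated rectangles. ∎

We use the cluster expansion of Kotecký and Preiss [26] in the following form. Let $V$ count hull vertices, and suppose that $\sum_{\gamma\ni v}|z(\gamma)|e^{2V(\gamma)}\le1$ for every vertex $v$. Then the partition function of any family of these polymers satisfies

$$\ln\Xi=\sum_X\Phi(X),\qquad \sum_{X\ni v}|\Phi(X)|\,e^{V(X)}\le1 .\tag{7}$$

The clusters $X$ are the sets of polymers of the family whose hulls have a connected union. Each $\Phi(X)$ is an analytic function of the weights in $X$ alone.

Here $V(\gamma)\le3n(\gamma)$, and at most $C^n$ polymers with $n(\gamma)=n$ contain a given vertex. By Lemma 1, Eq. (7) holds for all complex $|t|\le t_*$, an absolute constant, even if $\tau$ is chosen separately for each polymer.

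### B. Reversal of the effective coupling with temperature

A fault is **quiet** if it has no large piece. Removing the closures of its small pieces, by symmetric difference, then leaves either none or all of the edges of $\ell$. We set $\tau_\ell=+1$ or $-1$ accordingly. The rest of $B$ is an even subgraph $\zeta$ that stays farther than $r$ from $\ell$. Summing over polymers, the pair $(\zeta,\tau)$ has weight $t^{\sigma(\zeta)}Z_\tau(\zeta)$, where

$$Z_+(\zeta)=\Xi_+(\zeta),\qquad Z_-(\zeta)=e^{-4Jm}\,\Xi_-(\zeta).$$

Here $\Xi_\tau(\zeta)$ is the partition function of the polymers that avoid $\zeta$, with weights $z_\tau$. For a switched-off fault, $Z_+=Z_-=\Xi_+$.

The **effective coupling** is

$$K_\ell(J)=\tfrac12\ln\frac{Z_+(\emptyset)}{Z_-(\emptyset)}=2Jm-\tfrac12W(t),\qquad W=\ln\frac{\Xi_-(\emptyset)}{\Xi_+(\emptyset)} .\tag{8}$$

It depends only on $r$, $M$, and $J$.

**Lemma 2.** *For $J$ and $r$ above absolute constants, and uniformly distributed $M$:*

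*(i) $K_\ell\ge r$ whenever $M\ge r/16$.*

*(ii) $|K_\ell|<r$ with probability at most $8/r$.*

*(iii) If $J<J'$ and $\Delta=(e^{-4J}-e^{-4J'})/(4J)$, then $K_\ell(J)<0<K_\ell(J')$ with probability at least $\Delta/2$, for all sufficiently large $r$.*

*Proof.* Clusters that do not touch $\ell$ cancel in $W$. By Eq. (7) and Lemma 1, $W$ is even and analytic in $|t|\le t_*$, with $W(0)=0$ and $|W|\le8L$. Its $t^2$ coefficient is the difference between the numbers of polymers with exponent 2.

A run of $y$ edges supports $y(y+1)/2$ rectangles on each side of the fault. In $u$, the positive runs support $6+1$ and the negative runs $3+3$. In $u'$, they support $6+3$ and $1+3$. Counting both sides, each $u$ contributes 2 and each $u'$ contributes 10. There are $L/2$ words in all, so

$$W(t)=\big(L+8m+O(1)\big)t^2+O(Lt^4).\tag{9}$$

Cauchy's estimates allow Eq. (9) to be differentiated. For small $t>0$ they give $Lt\le dW/dt\le12Lt$, and hence $0<W\le6Lt^2$.

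If $M\ge r/16$, then $m\ge L/4$ and $K_\ell\ge JL/2-3Lt^2\ge r$. This is (i).

Raising $M$ by one changes $4r$ signs. By Eq. (7), this changes $W$ by at most $16r$. For $J\ge2$, the ratio $K_\ell/J$ therefore increases by an amount between $4r$ and $12r$. At most one value of $M$ has $|K_\ell|<r$, which gives (ii).

For (iii), let $t'=e^{-2J'}$. For every $M$,

$$\frac{K_\ell(J')}{J'}-\frac{K_\ell(J)}{J}\ge\frac{W(t)-W(t')}{2J}\ge\Delta L .$$

The ratio $K_\ell(J')/J'$ is negative at $M=0$, exceeds $\Delta L$ at $M=r/8$, and increases in steps of at most $12r$. It thus lies strictly between $0$ and $\Delta L$ for at least $\Delta r/12-1$ values of $M$. For all these values $K_\ell(J)<0$. Dividing by $r/8+1$ gives (iii). ∎

In Eqs. (8) and (9), energy favors parallel alignment across the fault, while entropy favors antiparallel alignment. The temperature at which they balance is set by the quenched variable $M$.

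## IV. Suppression of domain walls at all length scales

A polymer of $\ell$ is **bound** if its hull meets a large piece of $\ell$, and **free** otherwise. Link every fault to its large pieces and its bound polymers. A **contour** $\Gamma$ is either of the following:

- a connected component of this linking that contains a large piece;
- a single piece with $|c|\ge1$ that is neither small nor large for any fault.

For each fault $\ell$ of $\Gamma$, we include in $\Gamma$ the set $Y_\ell$ of edges of $\ell$ that remain after the closures of the free polymers are removed. Then $\Gamma$ is an even subgraph. Let $|\Gamma|$ be its number of plain edges.

**Lemma 3.** *For $r_0$ above an absolute constant, there is $J_0=J_0(a)$ such that the following holds for $J\ge J_0$, uniformly in the volume and in the cells and faults. A given fault fails to be quiet with thermal probability at most $e^{-r}$. A given site is enclosed by some contour with thermal probability at most $1/100$.*

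*Proof.* Fix $\Gamma$. Let $\zeta$ be what remains of $B$ after removing $\Gamma$ and the closures of the free polymers of its faults.

Consider one fault $\ell$ of $\Gamma$, and write $Y=Y_\ell$. Let $n\ge r$ be the number of plain edges of $\Gamma$ in the collar. Let $G$ be the union of the hulls of the bound polymers and the parts of the large pieces inside the collar. It has at most $2n$ edges and contains all endpoints of the arcs of $Y$.

The spans of a free polymer form a single arc that avoids $G$. This arc lies entirely outside or entirely inside $Y$, and the polymer has weight $z_+$ or $z_-$ accordingly. The sum over free polymers is thus at most the partition function $\Xi$ of all polymers that avoid $G$ and $\zeta$, with these weights. We claim that

$$t^{\sigma(Y)}\,\Xi\le t^{-3n/4-30}\,e^{Cn}\max_\tau Z_\tau(\zeta).\tag{10}$$

For a switched-off fault this is immediate, since the weights are positive and independent of $\tau$. For other faults, the first three steps below prove it.

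*Step 1: Energy.* Let $\sigma^0$ be the pattern with $M=0$. The partial sums of $u$ are $0,1,2,3,2,1,2,1,0$. Hence $\sigma^0$ is the increment along $\ell$ of a height $h(v)\in\{\pm\frac12,\pm\frac32\}$, and

$$|\sigma^0(Y)|\le\sum_{v\text{ endpoint of }Y}|h(v)| .$$

Endpoints within two steps of a corner contribute at most 30.

At any other endpoint, evenness of $\Gamma$ provides a plain edge perpendicular to the fault, which we assign to $v$. At the far end of this edge, evenness provides a second plain edge. We assign it to $v$ as well if $|h(v)|=3/2$. Two vertices with $|h|=3/2$ are never adjacent, so no edge is assigned twice. Therefore

$$\sigma^0(Y)\ge-3n/4-30 .\tag{11}$$

*Step 2: Clean periods.* A period is **clean** if it is farther than $r$ from $G$ and from the corners. Every component of $G$ that comes within distance $r$ of $\ell$ has at least $r$ edges, since it contains a whole large piece or reaches the edge of the collar. A connected set with $n'\ge r$ edges is within distance $r$ of at most $Cn'/r$ periods. Thus at most $Cn/r$ periods are not clean.

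A clean period $I$ lies outside or inside $Y$, and we set $\tau(I)=+1$ or $-1$ accordingly. Since $\sigma\ge\sigma^0$ on every edge,

$$\sigma(Y)\ge\sigma^0(Y)+2M\,\#\{\text{clean }I:\tau(I)=-1\}.\tag{12}$$

*Step 3: Entropy.* Expand $\ln\Xi$ by Eq. (7). Let $\Psi(\zeta)$ be the sum over clusters that avoid both $\ell$ and $\zeta$. Requiring these clusters also to avoid $G$ changes their sum by at most $Cn$. Clusters that touch $\ell$ and have $V(X)\ge r/2$ contribute at most $4Le^{-r/2}\le1$.

Assign each remaining cluster to the period containing its first vertex on $\ell$ in counterclockwise order. Each period receives a total of modulus at most $r$. A cluster assigned to a clean period $I$ cannot reach $G$, $\zeta$, or a corner, and all its polymers have $\tau=\tau(I)$. By periodicity, the total received by $I$ is a number $\psi_{\tau(I)}$ that does not otherwise depend on $I$.

Put $g_+=\psi_+$, $g_-=\psi_--4JM$, and $g=\max(g_+,g_-)\ge-r$. There are $4r$ periods, so Eqs. (11) and (12) give

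$$\begin{aligned}\ln\big(t^{\sigma(Y)}\Xi\big)&\le2J(3n/4+30)+\Psi(\zeta)+\sum_{I\text{ clean}}g_{\tau(I)}+Cn\\&\le2J(3n/4+30)+\Psi(\zeta)+4rg+Cn .\end{aligned}$$

The same expansion without $G$ gives $\ln Z_\tau(\zeta)\ge\Psi(\zeta)+4rg_\tau-Cr$. Together these prove Eq. (10).

*Step 4: Erasure.* For each $\zeta$, compare with the configurations in which $\Gamma$ is absent and each of its faults is quiet, with the maximizing $\tau$ of Eq. (10). Their total weight is $t^{\sigma(\zeta)}\prod_\ell\max_\tau Z_\tau(\zeta)$, and different $\zeta$ give different configurations.

The collars are disjoint, so the numbers $n$ of the faults add up to at most $|\Gamma|$. For $r_0\ge600$ we have $30\le n/20$. Equations (5) and (10) then yield

$$\text{Prob}(\Gamma\text{ is a contour})\le(Ct^{1/5})^{|\Gamma|}.\tag{13}$$

*Step 5: Counting.* Contract each cell to a vertex. Over each collar, attach a binary tree whose leaves are the collar vertices. There are $O(r^3)$ leaves, so the depth can be taken to be at most $r$. The resulting graph has degrees at most $C_a$.

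To a contour with $|\Gamma|=N$, associate its plain edges, the spans of its bound polymers, and, for each fault, a path from the root of the tree to each large piece. A fault has at most $n/r$ large pieces. We thus obtain a connected subgraph with at most $3N$ edges. At most $C_a^N$ such subgraphs contain a given vertex.

The contour is recovered by specifying its edges inside at most $2N$ cells, and one of two possibilities for each $Y_\ell$. Hence at most $C_a^N$ contours with $|\Gamma|=N$ contain a given fault or a given plain edge.

A fault that is not quiet belongs to a contour with $N\ge r$. This has probability at most $\sum_{N\ge r}(C_at^{1/5})^N$.

Each fault of a contour has side $r^2\le n^2$, so the contour has diameter at most $C_aN^2$. It therefore encloses a given site only if it has a plain edge within that distance. The probability that some contour does so is at most $\sum_{N\ge1}C_aN^4(C_at^{1/5})^N$. Both bounds of the lemma follow for small $t$. ∎

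## V. Spin-glass order and chaos at every intermediate frustration

From now on $J_0$ is large enough for Lemmas 2 and 3 to apply.

### A. Decoupling of a fault and the thermodynamic limit

**Lemma 4.** *Let $\ell\ne\ell_0$ be a fault in the volume. Up to an error $e^{-r/2}$ in total variation, $\ell$ is quiet, $\zeta$ and $\tau_\ell$ are independent, and $\langle\tau_\ell\rangle=\tanh K_\ell$. The approximating distribution $\nu$ of $\zeta$ does not depend on $M_\ell$, nor on whether $\ell$ is switched off (in which case $K_\ell=0$).*

*Proof.* A cluster that meets both $\ell$ and $\zeta$ has $V(X)\ge r$. By Eq. (7),

$$\ln Z_\tau(\zeta)=\Psi(\zeta)-\Psi(\emptyset)+\ln Z_\tau(\emptyset)+O(Le^{-r}).$$

Take $\nu(\zeta)\propto t^{\sigma(\zeta)}e^{\Psi(\zeta)}$, which does not involve the signs on $\ell$. Adding the probability $e^{-r}$ from Lemma 3 gives a total error $O(Le^{-r})\le e^{-r/2}$. ∎

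Let $\ell_1,\ell_2,\dots$ be the nested faults around the origin, and let $f$ be a local function of the spins that is even under global reversal. For large $n$, its support lies inside $\ell_n$ and outside the collar of $\ell_n$. When $\ell_n$ is quiet, $f$ is then a function of $\zeta$.

Switching off $\ell_n$ in the volume bounded by $\ell_{n+1}$ produces the free-boundary measure inside $\ell_n$. By Lemma 4, the averages of $f$ in the two volumes differ by $O(\|f\|_\infty e^{-r/2})$, where $r$ is that of $\ell_n$. These differences are summable, and odd functions have zero average. The measures therefore converge to a Gibbs state.

Any two sites are eventually surrounded by the same faults, so this state is translation covariant. The estimates below are uniform in the volume and pass to the limit.

### B. Long-range order

Call a site **exposed** if it is neither interior to a cell nor in a collar. Interior sites have density at most $1-1/a$. By Eq. (4), exposed sites have density at least $1/(2a)$ for large $r_0$. By mixing, the probability that $i$ and $j$ are both exposed tends to at least $1/(4a^2)$ as $|i-j|\to\infty$.

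Fix the cells and the positions of the faults, with $i$ and $j$ exposed. At most two faults of each level separate $i$ from $j$. By Lemma 2(ii), all of them have $|K_\ell|\ge r$ with probability at least $1-2\sum_k8/r_k\ge1/2$. Suppose that this occurs.

The set $B$ is the symmetric difference of four kinds of even subgraphs: the contours, the closures of the free polymers, the pieces with $|c|=0$, and the quiet faults with $\tau=-1$. The second and third kinds enclose no exposed site. By Lemmas 3 and 4, with thermal probability at least $3/4$, no contour encloses $i$ or $j$, and every separating fault is quiet with $\tau_\ell=\operatorname{sgn}K_\ell$. On this event,

$$s_is_j=\prod_{\ell\text{ separating }i,j}\operatorname{sgn}K_\ell(J).\tag{14}$$

Hence $|C_J(i,j)|\ge1/2$. This proves Theorem 1(b), with $q=1/(32a^2)$.

### C. Chaos between any two temperatures

Fix $J_0\le J<J'$ and a large level $k$. Let $\mathcal S$ be the set of faults of level at least $k$ that separate $i$ from $j$. By Eq. (4), except with probability $O(1/r_k)$, neither site lies in a collar of level at least $k$. The sites need not be exposed.

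For a quiet $\ell\in\mathcal S$, we have $s_is_j=\tau_\ell\,w(\zeta)$ for some $w=\pm1$. Lemma 4 gives

$$C_J(i,j)=\nu(w)\tanh K_\ell+O(e^{-r/2}).$$

The same formula holds, with the same $\nu$, after $M_\ell$ is replaced by its maximal value $r/8$. In that case $K_\ell\ge r$ by Lemma 2(i), so the correlation equals $\nu(w)+O(e^{-r/2})$. Making this replacement successively for all faults in $\mathcal S$, we obtain

$$C_J(i,j)=C_J^{*}(i,j)\prod_{\ell\in\mathcal S}\tanh K_\ell(J)+O(e^{-r_k/2}).\tag{15}$$

Here $C_J^*$ is the correlation after all replacements. It has modulus at most one and does not depend on the $M_\ell$ with $\ell\in\mathcal S$. Equation (15) also holds at $J'$.

These $M_\ell$ are independent of each other and of all other quenched variables. For large $k$, Lemma 2 shows that $K_\ell(J)$ and $K_\ell(J')$ have opposite signs with probability at least $\Delta/2$, and are both positive with probability at least $1/2$. The average of $\tanh K_\ell(J)\tanh K_\ell(J')$ over $M_\ell$ thus has modulus at most $1-\Delta/2$. Consequently,

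$$\big|[C_J(i,j)C_{J'}(i,j)]\big|\le\big[(1-\Delta/2)^{|\mathcal S|}\big]+O(1/r_k).$$

By translation invariance, take $i$ to be the origin. Infinitely many faults surround it, so $|\mathcal S|\to\infty$ almost surely as $|j|\to\infty$. The first term vanishes in this limit. Letting $k\to\infty$ proves Theorem 1(c). ∎

## VI. Spin-glass order with finite-range correlations in all dimensions $d\ge2$

To prove Theorem 2, we omit the faults. Cells are now cubes of side $a$, placed by patches of side $D$ that occur with probability $D^{1/2-d}$. As in Sec. II C, they cover a fraction of the lattice arbitrarily close to one. The construction, including the final gauge transformation, has a finite range of dependence.

Give the interior sites of each cell the fully frustrated signs $\sigma_{x,x+e_\mu}=(-1)^{x_1+\dots+x_{\mu-1}}$ [27], transformed to a ground-state gauge so that Eq. (2) holds. For large $a$ and $D$, the frustrated fraction $\phi_{\max}$ exceeds $\phi$. No plaquette contains interior sites of two cells. Retaining each cell independently with probability $\phi/\phi_{\max}$, and making it ferromagnetic otherwise, therefore gives exactly the fraction $\phi$. For the last assertion of the theorem, we fill the cells as in Sec. II D instead.

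Before the final gauge transformation, take a finite volume that cuts the interior of no cell, with $s=+1$ outside. Join two broken bonds if they share a plaquette, or if each lies in a plaquette of the same cell and has an endpoint interior to it. Each resulting piece meets every plaquette in an even number of bonds, and so is the boundary of a finite set of sites. Reversing this set erases the piece. By Eq. (2), a given piece with $n$ plain bonds occurs with probability at most $t^n$.

If $s_i=-1$ at a site that is not interior to a cell, then a piece with $n\ge1$ encloses $i$. Such a piece meets a number of cells at most proportional to $n$. There are thus at most $A^n$ of them, with $A$ depending only on $a$ and $d$. For small $t$, $\sum_{n\ge1}(At)^n\le1/4$, and $\langle s_i\rangle\ge1/2$.

These sites have density at least $1/a$. The bound holds in any infinite-volume limit point, which we choose independently of the $\xi_i$. The final gauge transformation multiplies each $\langle s_i\rangle$ by $\xi_i$, so the magnetization per site vanishes almost surely by the law of large numbers. This proves Theorem 2. ∎

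## VII. Conclusion

A chaotic spin-glass phase, found in Ref. [7] by calculation on a $d=2$ hierarchical lattice below a frustration threshold, has here been proved to occur on the square lattice itself, at every frustration level strictly between zero and one. The ordered pattern is given explicitly by Eq. (14). Any change of temperature reverses the effective coupling of infinitely many of the faults around each site, and the overlap is thereby destroyed. Neither the fraction of frustrated plaquettes nor any other bond statistic of bounded range distinguishes all such systems from the usual $\pm J$ spin glass.

The scope of these results is as follows. In Theorem 1 the randomness is correlated at every length scale, as it is in the hierarchical models of Ref. [7]. The theorem concerns the free-boundary state, and we have not classified all Gibbs states. Chaos is measured by the overlap between temperatures, and no Lyapunov exponent is calculated. In Theorem 2 the correlations have finite range, and chaos is not claimed. The guaranteed ordering temperature decreases as $R$ grows or as $\phi\to1$. No conclusion follows for independent bonds, or for the particular random bond-flipping procedure proposed in Ref. [7]. Whether order and temperature chaos can coexist on the square lattice with $\pm J$ bonds of strictly finite correlation range is not decided here.
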